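\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\id}{id}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathrm L}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\ke}{\mathcal E}
\newcommand{\kh}{\mathcal H}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kv}{\mathcal V}
\newcommand{\kz}{\mathcal Z}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[The Horrocks--Trautmann correspondence]{An elementary proof of the\\
Horrocks--Trautmann correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coand\u{a} and Trautmann proved that the stable category of vector bundles on
projective space is equivalent to the homotopy category of HT--complexes over
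the exterior algebra, and that the HT--complex of a bundle is a subquotient of
its Tate resolution. We deduce both theorems from the exactness of the Koszul
complex and Gaussian elimination. The proof uses no derived categories, no
higher sheaf cohomology, and neither Horrocks' criteria nor the BGG
equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Horrocks \cite{ho} classified the vector bundles on $\PP_n$, up to adding
direct sums of line bundles, by their intermediate cohomology modules and
certain extension data. Trautmann \cite{tr} expressed these data by matrices
over the exterior algebra $\Lambda$.

In \cite{ct}, Coand\u{a} and Trautmann assembled the matrices into complexes of
free $\Lambda$--modules, the HT--complexes. Their main theorem is that the
homotopy category of HT--complexes is equivalent to the stable category of
bundles. They also showed that a bundle with Tate resolution $I$ corresponds
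to the complex $F_{n-1}I/F_0I$. The harder half of their proof is essential
surjectivity. It starts from a linear monad given by \cite{bgg} and from the
description of $I$ by sheaf cohomology in \cite{efs}. Three lemmas on morphisms
in derived categories then show that a certain map of bundles is bijective on
intermediate cohomology, and Horrocks' criterion \cite[7.5]{ho} turns it into
a stable isomorphism.

In \cite{co}, Coand\u{a} gave a second proof, which also covers a large class
of coherent sheaves. That paper develops Horrocks' criteria from Serre duality,
and uses the derived BGG equivalence for graded modules, a part of Koszul
duality, and the perturbation lemma.

In this paper we prove both theorems of \cite{ct}, over any field, without
these tools. The main simplification is in Theorem \ref{tate}. We cut a bounded
subcomplex $X$ out of $I$ and compute the sheaf $\kz^0\LL(X)$ in two ways. Up
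to sums of line bundles, one answer is the given bundle and the other is the
bundle of $F_{n-1}I/F_0I$. So the stable isomorphism is obtained directly, and
no criterion is needed to recognize it. A single lemma on the Koszul complex,
\ref{koszul}, shows that $X$ is bounded. The same lemma, applied to a complex of
$k$--linear maps, leads to full faithfulness, see Theorem \ref{ff}.

To our knowledge the argument of \ref{tate} is new. The other ingredients are
known. Lemma \ref{koszul} is a form of the computation in
\cite[Proposition 2.3]{efs}. Step (1) of \ref{ff} is a direct proof of the case
we need of \cite[3.2]{ct}, using a standard module structure found, for
instance, in \cite[2.1]{co}. Steps (2)--(4) are a version of the comparison of
resolutions in \cite{ho} and \cite[4.1]{ct}, familiar also from Tate cohomology
\cite{bu}. Lemma \ref{exist} is the usual construction of Tate resolutions
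\cite{efs} from linear truncations \cite{eg}, and the use of duality in
\ref{ends} is as in \cite[Section 3]{es}. We prove all of these ingredients
below.

\section{Complexes over the exterior algebra}

\textbf{Notation.}
Fix a field $k$, an integer $n\ge2$, and a vector space $V$ with basis
$e_0,\dots,e_n$ and dual basis $x_0,\dots,x_n$. Put $S=k[x_0,\dots,x_n]$,
$\PP=\operatorname{Proj}S$ and $\Lambda=\bigoplus_t\Lambda^tV$, with
$\deg x_j=\deg e_j=1$. Let $S_+$ and $\Lambda_+$ be the ideals generated by the
$x_j$ and the $e_j$. All $\Lambda$--modules are finitely generated graded right
modules.

We use Serre's dictionary between graded $S$--modules and sheaves on $\PP$:
sheafification is exact, $\Hom(\ko(a),\ko(b))=S_{b-a}$, every coherent sheaf
comes from a finitely generated module, and such a module gives the zero sheaf
exactly when its dimension over $k$ is finite.

\subsection{Free modules}\label{free}
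Let $\Lambda^\vee=\bigoplus_t\Lambda^tV^*$, with $\Lambda^tV^*$ in degree $-t$
and $V$ acting by contraction. This module is free of rank one, and a
$\Lambda$--module is free if and only if it is injective. The socle $\soc N$ of
a module $N$ consists of the elements killed by $\Lambda_+$. If $Q$ is free and
$\omega=e_0\cdots e_n$, then multiplication by $\omega$ on $Q$ has image
$\soc Q$ and kernel $Q\Lambda_+$.

\subsection{Levels}\label{level}
We view a complex of $\Lambda$--modules as a bigraded space
$X=\bigoplus X^p_q$, where $X^p_q$ is the part of degree $q$ of the term in
position $p$. We call $p+q$ the \textbf{level} of $X^p_q$. For $y\in X^p$ put
$e_jy=(-1)^py\cdot e_j$. The operators $d$ and $e_j$ have bidegrees $(1,0)$ and
$(0,1)$, so they all raise the level by one. The axioms of a complex of
$\Lambda$--modules say precisely that every linear combination of
$d,e_0,\dots,e_n$ has square zero.

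\subsection{The BGG--functor}\label{bgg}
Let $\LL_*(X)=S\otimes_kX$, with differential $d+\delta$, where
$\delta=\sum_jx_j\otimes e_j$. Indexed by level, this is a complex of graded
free $S$--modules,
\[
\LL_*(X)^s=\bigoplus_{p+q=s}S(q)\otimes X^p_q .
\]
Thus $S_m\otimes X^p_q$ has $S$--degree $m-q$. The sheafification of
$\LL_*(X)$ is denoted by $\LL(X)$. Both functors are exact. We write
$\kz^s\LL(X)$ for the kernel of $\LL(X)^s\to\LL(X)^{s+1}$. We say that $\LL(X)$
is a \textbf{monad} for a sheaf $\ke$ if its cohomology is $\ke$ in level $0$
and zero in all other levels.

\subsection{Complexes of linear maps}\label{hom}
Let $X$ and $Y$ be bounded complexes. A linear combination $u$ of
$d,e_0,\dots,e_n$ acts on the bigraded space $\Hom_k(X,Y)$ by
\[
uf=u\circ f-(-1)^sf\circ u\qquad(f\text{ of level }s).
\]
Since $u(uf)=u^2\circ f-f\circ u^2=0$, this makes $\Hom_k(X,Y)$ a complex of
$\Lambda$--modules. The graded commutator of $d+\delta$ with $f$ is
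$df+\sum x_j\otimes e_jf$, so
\begin{equation}\label{eqhom}
\LL_*\Hom_k(X,Y)=\Hom^\bullet_S\bigl(\LL_*(X),\LL_*(Y)\bigr).
\end{equation}
A map $f$ of bidegree $(r,0)$ is killed by all $e_j$ exactly when its components
$X^p\to Y^{p+r}$ are $\Lambda$--linear. Hence the part $q=0$ of
$\soc\Hom_k(X,Y)$ is the usual complex $\Hom^\bullet_\Lambda(X,Y)$, whose $H^0$
is the space of morphisms $X\to Y$ modulo homotopy.

The same formula, with $Y=k$, defines the bigraded dual $X^\vee$ of any complex
$X$. For bounded $X$, \eqref{eqhom} shows that $\LL(X^\vee)$ is the dual of
$\LL(X)$.

\subsection{HT--complexes}\label{ht}
A complex $X$ of free modules is \textbf{minimal} if $dX\subset X\Lambda_+$. By
\ref{free}, this is equivalent to $\omega d=0$ and to $d(\soc X)=0$. In
particular, the dual of a minimal complex is minimal.

Decompose $X^p$ into summands $\Lambda^\vee(p-i)$, and call $i$ the
\textbf{index} of such a summand. \textit{A summand of index $i$ occupies the
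levels $i-n-1,\dots,i$}, with its generator in the lowest level and its socle
in the highest. Its dual in $X^\vee$ has index $n+1-i$.

Let $F_jX$ be the sum of the summands of index $\le j$, that is, the submodule
generated by all elements of level $\le j-n-1$. If $X$ is minimal, $d$ sends an
element of level $s$ into the submodule generated by level $s$, so $F_jX$ is a
subcomplex. This is the filtration of \cite{fl} and \cite{ct}.

An \textbf{HT--complex} is a bounded minimal complex $G$ whose summands all
have index $0<i<n$. Equivalently, it is bounded and minimal with $F_0G=0$ and
$F_{n-1}G=G$.

\section{The stable category}

Let $\kv$ be the category of vector bundles on $\PP$ and $\kp$ the class of
finite direct sums of line bundles. The stable category $\kv/\kp$ has the
bundles as objects. Its morphism space $\underline{\Hom}(\ke,\ke')$ is the
quotient of $\Hom(\ke,\ke')$ by the maps that factor through a member of $\kp$.
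Two bundles are \textbf{stably isomorphic} if $\ke\oplus P\cong\ke'\oplus P'$
for some $P,P'\in\kp$; they are then isomorphic in $\kv/\kp$. Let $\kh$ be the
homotopy category of HT--complexes.

\subsection{Main result}\label{main}
(Coand\u{a}--Trautmann \cite[2.2]{ct}.)
\textit{The assignment $G\mapsto\kz^0\LL(G)$ is an equivalence of categories
$\kh\to\kv/\kp$. It induces a bijection from the HT--complexes, up to
isomorphism of complexes, to the vector bundles, up to stable isomorphism.}

\medskip
Full faithfulness is Theorem \ref{ff}. Essential surjectivity follows from
Lemma \ref{exist} and Theorem \ref{tate}. The proof is completed in \ref{end}.

\section{The Koszul complex}

\subsection{Lemma}\label{koszul}
\textit{Let $X$ be a complex of free modules with $X^p=0$ for $p\ll0$. Then the
inclusion $\soc X\to\LL_*(X)$, $y\mapsto1\otimes y$, is a quasi--isomorphism of
complexes of graded vector spaces, both being indexed by level.}

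\begin{proof}
For each $p$ the sequence
\[
0\lra\soc X^p\lra S_0\otimes X^p\overset{\delta}{\lra}S_1\otimes X^p
\overset{\delta}{\lra}S_2\otimes X^p\lra\cdots
\]
is exact. Indeed, for the module $\Lambda^\vee$ this says that the homology of
the Koszul complex $S\otimes\Lambda^\vee$ of $x_0,\dots,x_n$ is
$S_0\otimes\Lambda^0V^*$. The double complex $(S_m\otimes X^p,\delta,d)$ is
bounded below in both $m$ and $p$. Therefore the inclusion of $\soc X$ in its
total complex is bijective on cohomology. This inclusion preserves level and
$S$--degree.
\end{proof}

\subsection{Corollary}\label{van}
\textit{If $G$ is a bounded complex of free modules, then $\LL(G)$ is exact and
$\kz^0\LL(G)$ is a vector bundle. If $G$ is an HT--complex and $P\in\kp$, then}
\begin{enumerate}
\item[(a)] $H^s\Hom^\bullet(P,\LL(G))=0$ \textit{for} $s\le0$,
\item[(b)] $H^s\Hom^\bullet(\LL(G),P)=0$ \textit{for} $s\le1$.
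\end{enumerate}

\begin{proof}
By the lemma, the cohomology of $\LL_*(G)$ has finite dimension. So $\LL(G)$ is
a bounded exact complex of bundles, and its kernels are bundles. For
$P=\ko(a)$, the complexes in (a) and (b) are graded pieces of $\LL_*(G)$ and
$\LL_*(G^\vee)$. By \ref{ht}, $\soc G$ lies in levels $\ge1$ and $\soc G^\vee$
in levels $\ge2$. Now apply the lemma again.
\end{proof}

\section{Full faithfulness}

\subsection{Theorem}\label{ff}
\textit{Let $G,G'$ be HT--complexes, $\ke=\kz^0\LL(G)$ and
$\ke'=\kz^0\LL(G')$. Then $f\mapsto\kz^0\LL(f)$ gives a well defined bijection
$\Hom_{\kh}(G,G')\to\underline{\Hom}(\ke,\ke')$.}

\begin{proof}
Put $\ka=\LL(G)$ and $\kb=\LL(G')$. Let $\ka^{\ge0}$ be the subcomplex
$\ka^0\to\ka^1\to\cdots$. Applying $\LL$, and then restricting along
$\ke\subset\ka^{\ge0}\subset\ka$, we get maps of complexes
\[
\Hom^\bullet_\Lambda(G,G')\xrightarrow{\alpha}\Hom^\bullet(\ka,\kb)
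\xrightarrow{\beta}\Hom^\bullet(\ka^{\ge0},\kb)
\xrightarrow{\gamma}\Hom^\bullet(\ke,\kb).
\]
It suffices to show that each is bijective on $H^0$, and that $H^0$ of the last
complex is $\underline{\Hom}(\ke,\ke')$.

(1) The terms of $\Hom_k(G,G')$ are free: a composition series of $G^p$ filters
$\Hom_k(G^p,G'^{\,r})$ by submodules whose successive quotients are shifts of the
free module $G'^{\,r}$. So Lemma \ref{koszul} applies to $\Hom_k(G,G')$. By
\ref{hom}, the resulting quasi--isomorphism is $\alpha$ in $S$--degree $0$.

(2) The map $\beta$ is onto. Its kernel has a finite filtration with one
quotient for each $j\le-1$, the $s$th cohomology of that quotient being
$H^{s+j}\Hom^\bullet(\ka^j,\kb)$. By \ref{van}(a) this vanishes for $s\le1$.
Hence $H^0(\beta)$ is bijective.

(3) For $P\in\kp$, \ref{van}(b) gives an exact sequence
\[
\cdots\to\Hom(\ka^0,P)\to\Hom(\ka^{-1},P)\to\Hom(\ka^{-2},P).
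\]
The kernel of the last map is $\Hom(\ke,P)$, because
$\ke\cong\Coker(\ka^{-2}\to\ka^{-1})$. Thus $\gamma$ becomes a
quasi--isomorphism when $\kb$ is replaced by any one of its terms. As $\kb$ is
bounded, $\gamma$ is a quasi--isomorphism.

(4) The space $H^0\Hom^\bullet(\ke,\kb)$ is $\Hom(\ke,\ke')$ modulo the maps
that lift to $\kb^{-1}$. Such maps factor through $\kb^{-1}\in\kp$. Conversely,
every map $P\to\ke'$ with $P\in\kp$ lifts to $\kb^{-1}$, by \ref{van}(a). So
this quotient is $\underline{\Hom}(\ke,\ke')$.
\end{proof}

\subsection{Remark}\label{iso}
\textit{A homotopy equivalence $f$ between minimal complexes is an
isomorphism.}

\begin{proof}
Let $g$ be a homotopy inverse and write $gf=\id+dh+hd$. Since $h$ preserves
socles and $d$ kills them, $gf$ is the identity on the socle of each term.
Every nonzero submodule meets the socle, so $gf$ is injective. The terms have
finite dimension, so $gf$ is bijective. The same holds for $fg$.
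\end{proof}

\section{Truncation of Tate resolutions}

Let $I$ be an exact complex of free modules. We regard
$Z^p=Z^p(I)=\Ker(I^p\to I^{p+1})$ as a subcomplex of $I$, concentrated in
position $p$. \textit{The cohomology sheaves of $\LL(Z^p)$ do not depend on
$p$.} To see this, apply $\LL$ to $0\to Z^p\to I^p\to Z^{p+1}\to0$. Since
$\LL(I^p)$ is exact, the connecting maps are isomorphisms, and their shift by
one is compensated by the position of $Z^{p+1}$.

As in \cite{ct}, we call $I$ a \textbf{Tate resolution} of a bundle $\ke$ if it
is exact and minimal and $\LL(Z^0)$ is a monad for $\ke$. Equivalently, the last
condition holds for any one $Z^p$, and then it holds for all of them.

\subsection{Lemma}\label{exist}
\textit{Every vector bundle $\ke$ has a Tate resolution.}

\begin{proof}
Let $\ke$ be the sheaf of a finitely generated graded module $M$, and put
$M'=M_{\ge b}$. The space $\Tor^S_j(M',k)_{j+c}$ is the homology of
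\[
\Lambda^{j+1}V^*\otimes M'_{c-1}\lra\Lambda^jV^*\otimes M'_c\lra
\Lambda^{j-1}V^*\otimes M'_{c+1}.
\]
It is zero for $c<b$. For $c>b$ it equals $\Tor^S_j(M,k)_{j+c}$, which is zero
if $b$ is large, because $\Tor^S(M,k)$ has finite dimension. For such $b$ the
minimal free resolution of $M'$ has terms $S(-b-j)\otimes N_{-b-j}$, with
$0\le j\le n+1$ and finite dimensional spaces $N_q$. Its differential is
linear, so it has the form $\delta=\sum x_t\otimes e_t$ for operators $e_t$ on
$N=\bigoplus N_q$. The equation $\delta^2=0$ says that these operators make $N$
a $\Lambda$--module. Placing $N$ in position $b$, we get a monad $\LL(N)$ for
$\ke$.

By \ref{van} we may discard the free summands of $N$. Then $N\omega=0$, since a
homogeneous element not killed by $\omega$ generates a free, hence injective,
submodule. Splice a minimal free resolution $\cdots\to I^{b-1}\to N$ with a
minimal injective resolution $N\to I^b\to\cdots$. The resulting exact complex
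has $Z^b=N$, and it is minimal at the splice because $N\omega=0$.
\end{proof}

\subsection{Lemma}\label{ends}
\textit{Let $I$ be a Tate resolution of a vector bundle $\ke$. Then all summands
of $I^p$ have index $0$ for $p\gg0$ and index $n$ for $p\ll0$. In particular,
$F_{n-1}I/F_0I$ is bounded, and so it is an HT--complex.}

\begin{proof}
The complex $J=(I^0\to I^1\to\cdots)$ resolves $Z^0$. Reading the double complex
of \ref{koszul} in the other direction, we see that
$\LL_*(Z^0)\to\LL_*(J)$ is a quasi--isomorphism. Since $d(\soc J)=0$, Lemma
\ref{koszul} gives an isomorphism, preserving levels,
\[
H\bigl(\LL_*(Z^0)\bigr)\cong\bigoplus_{p\ge0}\soc I^p .
\]
The left side is finitely generated over $S$, and outside level $0$ its sheaf
is zero. So its part outside level $0$ has finite dimension. Hence $\soc I^p$
lies in level $0$ for $p\gg0$, which is the first claim.

The complex $I^\vee$ is also exact and minimal. Its module $Z^1(I^\vee)$ is the
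dual of $I^{-1}/dI^{-2}\cong Z^0$, placed in position $1$. Since $\ke$ is
locally free, the monad $\LL(Z^0)$ splits locally, and its dual is a monad for
$\ke^*$. Thus $\LL(Z^1(I^\vee))$ is exact outside level $1$. By the argument
just given, the summands of $(I^\vee)^p$ have index $1$ for $p\gg0$. Their duals
have index $n$.
\end{proof}

\subsection{Theorem}\label{tate}
(\cite[5.1]{ct}.)
\textit{Let $I$ be a Tate resolution of a vector bundle $\ke$, and let
$G=F_{n-1}I/F_0I$. Then $\ke\oplus P\cong\kz^0\LL(G)\oplus P'$ for some
$P,P'\in\kp$.}

\begin{proof}
By \ref{ends} there is a $b$ with $I^p=F_0I^p$ for all $p\ge b$, and the
subcomplex
\[
X=\bigl(\cdots\lra F_{n-1}I^{b-2}\lra F_{n-1}I^{b-1}\lra Z^b\lra0\bigr)
\]
of $F_{n-1}I$ is bounded. We compute $\kz^0\LL(X)$ twice.

(1) The map $X\to G$ is onto, because $G^p=0$ for $p\ge b$. Its kernel $K$ is
contained in $F_0I$ and therefore lies in levels $\le0$. So
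$\LL(X)^1=\LL(G)^1$ and $\LL(X)^0\cong\LL(G)^0\oplus\LL(K)^0$. The differential
is that of $\LL(G)$ on the first summand and zero on the second. With
$P'=\LL(K)^0$ we obtain
\[
\kz^0\LL(X)\cong\kz^0\LL(G)\oplus P'.
\]

(2) The quotient $X/Z^b$ is a bounded complex of free modules. By \ref{van},
$\LL(X)$ has the same cohomology as $\LL(Z^b)$, so it is a monad for $\ke$.

Moreover, $(X,d)$ is exact in level $-1$. Indeed, a cycle of level $-1$ in
$X^p$, $p\le b$, is the boundary of an element of level $-2$ of $I^{p-1}$, and
$X^{p-1}=F_{n-1}I^{p-1}$ contains all such elements by the definition of
$F_{n-1}$.

Now apply Gaussian elimination to $\LL_*(X)$. A nonzero constant entry in a
differential allows us to split off a complex $S(a)\xrightarrow{\id}S(a)$.
After finitely many steps $\LL_*(X)=C\oplus T$, where $T$ is a sum of such
complexes and $C$ is a complex of free $S$--modules whose differentials have
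entries in $S_+$. Reduction modulo $S_+$ turns $\LL_*(X)$ into $(X,d)$. So the
rank of $C^{-1}$ is the dimension of the cohomology of $(X,d)$ in level $-1$,
that is, $C^{-1}=0$. The sheafification $\widetilde C$ is still a monad for
$\ke$, and it has no boundaries in level $0$. Hence
$\kz^0\widetilde C\cong\ke$. With $P=\kz^0\widetilde T\in\kp$ we obtain
\[
\kz^0\LL(X)\cong\ke\oplus P.\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{end}
The functor $\kh\to\kv/\kp$ is well defined and fully faithful by \ref{van} and
\ref{ff}. By \ref{exist}--\ref{tate}, every bundle is stably isomorphic to the
bundle of an HT--complex, so the functor is an equivalence. If two
HT--complexes have stably isomorphic bundles, they are homotopy equivalent by
\ref{ff} and hence isomorphic by \ref{iso}. This gives the bijection.\qed

\subsection{Corollary}
(\cite[5.2]{ct}.)
\textit{If $G$ is an HT--complex and $I$ is a Tate resolution of $\kz^0\LL(G)$,
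then $G$ and $F_{n-1}I/F_0I$ are isomorphic complexes.}

\begin{proof}
Their bundles are stably isomorphic by \ref{tate}, so \ref{main} applies.
\end{proof}

\subsection{Remark}
The cohomological meaning of the terms of an HT--complex $G$, see
\cite[4.4]{ct}, was not needed above, but it also follows from \ref{koszul}.
Write $G^p=\bigoplus_iH^i_{p-i}\otimes\Lambda^\vee(p-i)$, and put
$\kz^s=\kz^s\LL(G)$ and $\ke=\kz^0$. Line bundles have no intermediate
cohomology. So, for $0<i<n$, the exact sequences
$0\to\kz^s\to\LL(G)^s\to\kz^{s+1}\to0$ give
\[
H^i(\PP,\ke(a))\cong H^1(\PP,\kz^{i-1}(a))\cong H^i\bigl(\LL_*(G)\bigr)_a .
\]
By \ref{koszul} and minimality, the last space is the part of $\soc G$ of level
$i$ and $S$--degree $a$, which is $H^i_a$.

\end{document}
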